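\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\oM{\overline{\mathcal M}}
\def\oA{\overline{\mathcal A}}
\def\oX{\overline{\mathcal X}}
\def\CH{\mathsf{CH}}
\def\logCH{\mathsf{logCH}}
\def\T{\mathsf T}
\def\Y{\mathsf Y}
\def\Sym{\mathrm{Sym}}
\def\qed{{\hfill$\Diamond$}\medskip}
\def\pf{\noindent{\em Proof.} }

\begin{document}
\title{The $\Theta$-formula, the universal 0-section, and piecewise polynomials on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the moduli space of principally polarized abelian varieties, the universal 0-section has class $\Theta^g/g!$. We prove that, for $g\geq4$, no formula of this shape holds over any toroidal compactification: at least $g-2$ powers of divisors are needed. On the moduli space of curves, we exclude the logarithmic $\Theta$-formula for $\lambda_g$ in every even genus. We also prove that $\lambda_g$ is indecomposable, for all $g\geq 2$, in the logarithmic tautological ring of the non-separating boundary divisor.
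\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $\Theta$-formula}

Let $\mathcal X_g\to\mathcal A_g$ be the universal principally polarized abelian variety of dimension $g$.\footnote{We work over $\mathbb C$. Chow groups have $\mathbb Q$-coefficients.} By the work of Deninger and Murre, the class of the 0-section is
\begin{equation}\label{theta}
Z_g=\frac{\Theta^g}{g!}\in\CH^g(\mathcal X_g)\,,
\end{equation}
where $\Theta$ is the symmetric theta divisor trivialized along the 0-section. Grushevsky and Zakharov \cite{GZ} found the corrections to \eqref{theta} over the locus of torus rank at most 1.

Molcho, Pandharipande, and Schmitt \cite{MPS} proved that, for $g\geq3$, the 0-section over the second Voronoi compactification is not a polynomial in divisors. Their argument concerns the top Chern class $\lambda_g$ of the Hodge bundle $\mathbb E_g$ on $\oM_g$. They also showed that the obstruction for $\lambda_g$ disappears in the log Chow ring, where all blow-ups of boundary strata are allowed. Since infinitely many divisors are then available, a formula as short as \eqref{theta} might exist there. We study this possibility, first for abelian varieties and then for curves.

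\subsection{The 0-section in log Chow}

Let $\oA_g^\Sigma$ be a nonsingular projective toroidal compactification of the stack $\mathcal A_g$. Let
$$\oX_g^\Sigma\to\oA_g^\Sigma$$
be the universal semiabelian variety, and let $\overline Z_g$ be the class of its 0-section $\overline s$. The colimits of the Chow rings over all $\Sigma$ are denoted by $\logCH^\star(\oA_g)$ and $\logCH^\star(\oX_g)$.

Every homogeneous polynomial of degree $g$ in divisors is a linear combination of $g^{th}$ powers of divisors. The number of powers required measures how far the polynomial is from the shape \eqref{theta}.

\begin{theorem}\label{one}
Let $g\geq4$. Suppose
$$\overline Z_g=\sum_{i=1}^m c_i\,\T_i^{\,g}\in\logCH^g(\oX_g)$$
with $c_i\in\mathbb Q$ and $\T_i\in\logCH^1(\oX_g)$. Then $m\geq g-2$. The same bound holds for $\lambda_g\in\logCH^g(\oA_g)$.
\end{theorem}

In particular, no choice of compactification, extension of $\Theta$, and constant makes \eqref{theta} valid over the boundary. Since
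$$\overline s^*\overline Z_g=(-1)^g\lambda_g\,,$$
the claim for $\lambda_g$ implies the claim for $\overline Z_g$. The proof is given in Section \ref{secA}. The obstruction lies in torus rank 2.

\subsection{The moduli space of curves}

The following question is posed in \cite[Section 1.5]{MPS}. Does there exist a class $\T\in\logCH^1(\oM_g,\partial\oM_g)$ which vanishes over the locus $\mathcal M_g^{\mathsf{ct}}$ of curves of compact type and satisfies
\begin{equation}\label{quest}
(-1)^g\lambda_g=\frac{\T^g}{g!}\ ?
\end{equation}
A negative answer for $g=2$ is obtained in \cite[Proposition 7]{MPS} with the help of a computer calculation. Let $\Delta_0\subset\oM_g$ be the divisor of curves with a non-separating node.

\begin{theorem}\label{two}
Let $g\geq2$. Equation \eqref{quest} has no solution $\T$ vanishing over $\mathcal M_g^{\mathsf{ct}}$
\begin{enumerate}
\item[(i)] in $\logCH^1(\oM_g,\partial\oM_g)$, if $g$ is even,
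\item[(ii)] in $\logCH^1(\oM_g,\Delta_0)$, for any $g$.
\end{enumerate}
\end{theorem}

Both parts follow from a single intersection number, which is computed in Section \ref{secY}.

\subsection{Complexity of $\lambda_g$}

The logarithmic tautological ring
$$\mathsf R^\star(\oM_{g,n},\Delta_0)\subset\CH^\star(\oM_{g,n})$$
consists of the classes of piecewise polynomials on the cone complex of $(\oM_{g,n},\Delta_0)$, see \cite[Theorems 14 and 15]{MPS}. By Pixton's formula \cite{JPPZ}, the ring contains $\lambda_g$. Conjecture B of \cite{MPS} predicts that $\lambda_g$ can not be written in terms of Chow classes of bounded degree. For $\mathsf R^\star(\oM_{g,n},\Delta_0)$, we find the exact degree required.

\begin{theorem}\label{three}
For all $g\geq2$ and $n\geq0$, the class $\lambda_g$ is not a polynomial in elements of $\mathsf R^\star(\oM_{g,n},\Delta_0)$ of degree less than $g$.
\end{theorem}

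The statement is false for the full Chow ring. For even $g$, Mumford's relation $c(\mathbb E_g)c(\mathbb E_g^\vee)=1$ expresses $\lambda_g$ in terms of lower Hodge classes. The proof of Theorem \ref{three} is given in Section \ref{secP}.

\subsection{Scope and earlier work}

Our results fall short of a full solution to the problems of \cite{MPS}. We do not prove Conjecture B for the whole Chow ring. For odd $g$, we do not decide \eqref{quest} when strata with separating nodes are blown up. Theorem \ref{one} bounds the number of powers in a formula, and does not show that the number of linearly independent divisors must grow with $g$.

Several ingredients come from earlier work. Relations among theta classes on the square of an abelian variety are used in \cite{GZ}, and Lemma \ref{harm} is a form of these known relations. The class $\lambda_g$ in torus rank 1 was computed by Ekedahl and van der Geer \cite{EG}. The use of Hodge classes which vanish on most of the boundary as test classes goes back to Faber \cite{F} and Faber--Pandharipande \cite{FP2}. A recent application is due to Pixton \cite{Pi}. Janda and Wang \cite{JW} computed the coefficient of the graph with $g$ loops in Pixton's formula for $\lambda_g$, and the same graph appears in Section \ref{secP}. For the tautological rings of the compactified universal abelian variety, see \cite{BFIM}.

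\section{$\lambda_g$ on toroidal compactifications}\label{secA}

\subsection{Divisors and Hodge classes}

Fix $g\geq4$ and $\Sigma$. Here, $\Sigma$ is a $\mathrm{GL}_g(\mathbb Z)$-invariant decomposition of the cone $\Omega_g$ of positive semidefinite quadratic forms with rational radical. We refer to \cite[Chapter IV]{FC} for the construction of $\oA_g^\Sigma$.

The boundary divisors of $\oA_g^\Sigma$ correspond to the orbits of rays of $\Sigma$. A $\mathbb Q$-linear combination of boundary divisors is therefore given by an invariant function $\phi$ on $\Omega_g$ which is linear on each cone. We denote its class by $[\phi]$. Since $\CH^1(\mathcal A_g)=\mathbb Q\lambda_1$ by \cite{Mu2}, every divisor class has the form
\begin{equation}\label{div}
\T=b\lambda_1+[\phi]\,.
\end{equation}
The forms of rank 1 make up a single orbit of rays. Let $\rho$ be the primitive generator of one such ray, and let $D$ be the associated divisor. The coefficient of $D$ in $[\phi]$ is $\phi(\rho)$. Along every other boundary divisor, the torus rank is at least 2.

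We will use the following standard properties of the Hodge classes.
\begin{enumerate}
\item[(a)] The subring of $\CH^\star(\oA_g^\Sigma)$ generated by the $\lambda_i$ is the cohomology ring of the Lagrangian Grassmannian, and $\int\lambda_1\cdots\lambda_g\neq0$. Its image in $\CH^\star(\mathcal A_g)$ is the quotient by $\lambda_g$. The quotient has top degree $\binom g2$, and $\lambda_1^{\binom g2}$ is nonzero there. See \cite{EV,vdG}.
\item[(b)] The class $\lambda_{g-r+1}$ annihilates all cycles supported on the locus of torus rank at least $r$.
\end{enumerate}
For (b), take a subvariety of the locus. After a normal finite cover, the generic fiber of the semiabelian variety contains $\mathbb G_m^r$. The subtorus extends over the cover by \cite[Chapter I.2]{FC}, so $\mathbb E_g$ acquires a trivial quotient of rank $r$.

\subsection{Theta classes on $A\times A$}

Fix a principally polarized abelian variety $(A,\theta)$ of dimension $h=g-2$. Let
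$$M=\Sym^2\,\mathbb C^2$$
be the space of linear functions on binary quadratic forms, where $w^2\in M$ is evaluation at $w$. Each $w\in\mathbb Z^2$ defines a homomorphism $w:A^2\to A$. The rule $w^2\mapsto w^*\theta$ extends to a ring homomorphism
$$\vartheta:\Sym^\star M\to H^{2\star}(A^2,\mathbb C)\,.$$

The determinant is a nondegenerate quadratic form $q$ on the 3-dimensional space $M$. Its isotropic vectors are the squares $w^2$. The associated Laplacian $\mathsf L$ on $\Sym^\star M$ is determined by
$$\mathsf L(p^k)=k(k-1)\,q(p)\,p^{k-2}\,,\qquad p\in M\,.$$

\begin{lemma}\label{harm}
Let $F\in\Sym^kM$ satisfy $\vartheta(F)=0$. If $k=g-1$, then $\mathsf LF=0$. If $k=g$, then $\mathsf L^2F=0$.
\end{lemma}

\pf The Hermitian form of $\vartheta(p)$, for real $p$, is the tensor product of $p$ with the Hermitian form of $\theta$. Hence $\int_{A^2}\vartheta(p)^{2h}$ is a fixed nonzero multiple of $q(p)^h$.

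Choose a $q$-orthonormal basis of $M$, and view $\Sym^\star M$ as the ring of complex polynomials on $\mathbb R^3$. Then $\mathsf L$ is the usual Laplacian. The integral of $p^{2h}$ over the unit sphere $S^2$ is also a fixed nonzero multiple of $q(p)^h$. Since the powers $p^{2h}$ span $\Sym^{2h}M$, the two integrals are proportional on all of $\Sym^{2h}M$.

We have $k\leq2h$ since $g\geq4$. The restriction $F|_{S^2}$ is therefore orthogonal to all homogeneous polynomials of degree $2h-k$, so it involves only spherical harmonics of degree greater than $2h-k$. For $k=h+1$, only the degree $k$ can occur. For $k=h+2$, only the degrees $k$ and $k-2$ can occur. These are the two claims. \qed

\subsection{The boundary in torus rank 2}\label{rank2}

The decomposition $\Sigma$ restricts to a $\mathrm{GL}_2(\mathbb Z)$-invariant decomposition of the 3-dimensional face $\Omega_2\subset\Omega_g$. We call its 3-dimensional cones {\em chambers} and its 2-dimensional cones {\em walls}. Every wall contains positive definite forms and separates two chambers. Any two chambers are joined by a finite sequence of wall crossings.

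Over the point $[A]\in\mathcal A_{g-2}$, the boundary of torus rank 2 is modeled on a toric bundle over $A^2$ with this fan \cite[Chapter IV]{FC}. The Chern class map of the underlying torus torsor is a nonzero multiple of $\vartheta$. We rescale $\vartheta$ so that the two agree. We obtain the following complete varieties mapping to $\oA_g^\Sigma$.
\begin{enumerate}
\item[$\bullet$] For a chamber $\sigma$, we have $Z_\sigma\cong A^2$. The class $[\phi]$ pulls back to $\vartheta(\phi_\sigma)$, where $\phi_\sigma\in M$ is the linear function equal to $\phi$ on $\sigma$.
\item[$\bullet$] For a wall $\tau=\sigma\cap\sigma'$ with primitive equation $\ell\in M$, we have a $\mathbb P^1$-bundle $Z_\tau\to A^2$ with disjoint sections $Z_\sigma$ and $Z_{\sigma'}$. Their normal bundles have classes $\pm\vartheta(\ell)$. By the projective bundle formula, the push-forward of $[\phi]^g$ from $Z_\tau$ to $A^2$ is
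$$\pm\,\vartheta\left(\frac{\phi_\sigma^g-\phi_{\sigma'}^g}{\ell}\right).$$
\end{enumerate}
On these varieties, the abelian part of the semiabelian variety is constant and the toric part is split. So $\lambda_i$ pulls back to 0 for all $i>0$.

\subsection{Proof of Theorem \ref{one}}

Suppose, for contradiction, that
\begin{equation}\label{assume}
\lambda_g=\sum_{i=1}^m c_i\,\big(b_i\lambda_1+[\phi_i]\big)^g\in\CH^g(\oA_g^\Sigma)\,,\qquad m\leq g-3\,.
\end{equation}
For each chamber $\sigma$, define
$$F_\sigma=\sum_{i=1}^m c_i\,\phi_{i,\sigma}^{\,g}\in\Sym^gM\,.$$
We pull back \eqref{assume} to $Z_\sigma$ and $Z_\tau$. By Section \ref{rank2} and Lemma \ref{harm},
\begin{equation}\label{conds}
\mathsf L^2F_\sigma=0\qquad\text{and}\qquad F_\sigma-F_{\sigma'}=\ell\cdot H\ \text{ with }\ \mathsf LH=0\,.
\end{equation}

\medskip
\noindent{\bf Step 1.} {\em Each $F_\sigma$ is a linear combination of at most $m$ powers of isotropic vectors. In particular, $\mathsf LF_\sigma=0$.}
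\medskip

After collecting proportional terms and discarding zero terms, we can write $F_\sigma=\sum_j e_jp_j^g$, with $e_j\neq0$ and at most $g-3$ pairwise non-proportional vectors $p_j$. The first equation of \eqref{conds} gives
$$\sum_j e_j\,q(p_j)^2\,p_j^{g-4}=0\,.$$
The $d^{th}$ powers of at most $d+1$ pairwise non-proportional vectors are linearly independent. Hence $q(p_j)=0$ for all $j$.

\medskip
\noindent{\bf Step 2.} {\em If $\sigma$ and $\sigma'$ share a wall, then $F_\sigma=F_{\sigma'}$.}
\medskip

The real tensor $\ell$ vanishes on a positive definite form, so $\ell$ has rank 2. Choose a basis $x,y$ of $\mathbb C^2$ with $\ell=xy$. Let $u=x^2$ and $v=y^2$. Then $\Sym^\star M=\mathbb C[u,v,\ell]$ and, up to a nonzero scalar,
$$\mathsf L=\partial_u\partial_v-\tfrac14\partial_\ell^2\,.$$
By Step 1 and \eqref{conds}, both $H$ and $\ell H$ are annihilated by $\mathsf L$. Therefore $\partial_\ell H=0$, and then $\partial_u\partial_vH=0$. We conclude that
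$$H=\alpha u^{g-1}+\beta v^{g-1}$$
for constants $\alpha$ and $\beta$.

Now apply the multiplication map $\Sym^gM\to\Sym^{2g}\mathbb C^2$ to $F_\sigma-F_{\sigma'}$. By Step 1, we obtain an identity of binary forms
$$\alpha\,x^{2g-1}y+\beta\,xy^{2g-1}=e_0\,x^{2g}+e_\infty\,y^{2g}+\sum_{j=1}^Ne_j\,(x+t_jy)^{2g}\,,$$
where the $t_j$ are distinct and nonzero, and $N\leq2m\leq2g-6$. Comparing coefficients gives
$$\sum_{j=1}^Ne_jt_j^k=0\qquad\text{for }\ 2\leq k\leq2g-2\,.$$
By the Vandermonde determinant, $e_1=\cdots=e_N=0$. Hence $\alpha=\beta=0$.

\medskip
\noindent{\bf Step 3.} {\em We have $\sum_ic_i\,\phi_i(\rho)^g=0$.}
\medskip

By Step 2, the polynomial $F=F_\sigma$ does not depend upon $\sigma$. Since the $\phi_i$ are invariant, $F$ is invariant under $\mathrm{SL}_2(\mathbb Z)$, and hence under $\mathrm{SL}_2(\mathbb C)$. The kernel of $\mathsf L$ in $\Sym^gM$ is the irreducible representation of dimension $2g+1$, so $F=0$ by Step 1. The claim follows by evaluating $F$ on a ray of rank 1 in $\Omega_2$.

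\medskip
\noindent{\bf Step 4.} {\em The contradiction.}
\medskip

On $\mathcal A_g$, we have $\lambda_g=0$ and $\lambda_1^g\neq0$ by (a). The restriction of \eqref{assume} to $\mathcal A_g$ thus gives $\sum_ic_ib_i^g=0$.

Let $\Lambda=\lambda_1\lambda_2\cdots\lambda_{g-1}$. By (b), $\Lambda$ annihilates every boundary divisor other than $D$. By (a), $\lambda_1\Lambda$ is a multiple of $\lambda_g$, so $\lambda_1\Lambda$ also annihilates $D$. Multiplying \eqref{assume} by $\Lambda$, we find
$$\int\Lambda\,\lambda_g=\Big(\sum_ic_ib_i^g\Big)\int\Lambda\,\lambda_1^g+\Big(\sum_ic_i\,\phi_i(\rho)^g\Big)\int\Lambda\,D^g=0\,,$$
which contradicts (a). \qed

\section{The $\Theta$-formula on $\oM_g$}\label{secY}

\subsection{A test class}

Let $g\geq2$. Mumford's relation \cite{Mu1} and Newton's identities give, for odd $k$,
\begin{equation}\label{ch}
k!\,\mathrm{ch}_k(\mathbb E_g)=\sum_{i+j=k}(-1)^j\,i\,\lambda_i\lambda_j\,.
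\end{equation}
We define
$$\Y_g=(-1)^g(2g-3)!\,\mathrm{ch}_{2g-3}(\mathbb E_g)=\lambda_{g-1}\lambda_{g-2}-3\lambda_g\lambda_{g-3}\in\CH^{2g-3}(\oM_g)\,.$$

Let $U\subset\oM_g$ be the open set of curves with a component of geometric genus at least $g-1$. There are four strata in $U$: nonsingular curves, irreducible curves with one node, and nonsingular curves of genus $g-1$ with either a nonsingular or a nodal elliptic tail. The boundary of $U$ consists of two nonsingular divisors which meet transversely in the last stratum. Their classes are $\delta_0$ and $\delta_1$.

\begin{lemma}\label{van}
The class $\Y_g$ pulls back to 0 under every gluing map whose vertices all have genus at most $g-2$. In particular, for $\gamma\in\CH^g(\oM_g)$, the number $\int\Y_g\cdot\gamma$ depends only upon $\gamma|_U$.
\end{lemma}

\pf The pull-back of $\mathrm{ch}_{2g-3}(\mathbb E_g)$ is the sum of the classes $\mathrm{ch}_{2g-3}(\mathbb E_{h})$ of the vertices. Each term vanishes by \eqref{ch}, since $2h<2g-3$. These gluing maps cover $\oM_g\setminus U$, so the second claim follows by excision. \qed

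\subsection{Intersection numbers}

Let $B_{2h}$ be the Bernoulli numbers, and let
$$\mathsf c_h=\frac{B_{2h}}{2^h\,h!}\,,\qquad \mathsf c_1=\frac1{12}\,,\quad \mathsf c_2=-\frac1{240}\,,\quad \mathsf c_3=\frac1{2016}\,.$$
Only graphs without separating edges occur in Pixton's formula for $\lambda_g$, see \cite{JPPZ} and \cite[Section 6]{MPS}. The only term which survives on $U$ is the term of the graph with one loop,
$$\mathsf c_g\cdot\tfrac12\,\xi_*\big((-\psi-\psi')^{g-1}\big)\,.$$
The Bernoulli number arises as the constant term in $r$ of $\frac1r\sum_{w=0}^{r-1}(w^2-rw)^g$. Therefore,
\begin{equation}\label{loop}
\lambda_g|_U=\mathsf c_g\,\delta_0^g|_U\,.
\end{equation}

We will require the positivity of two Hodge integrals evaluated in \cite{F,FP1,FP2}:
$$I_g=\int_{\oM_g}\lambda_g\lambda_{g-1}\lambda_{g-2}>0\,,\qquad J_g=\int_{\oM_{g-1,1}}\psi_1^{g-2}\lambda_{g-1}\lambda_{g-2}>0\,.$$

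\begin{lemma}\label{num}
The numbers $N_j=\int_{\oM_g}\Y_g\cdot\delta_0^{g-j}\delta_1^j$ satisfy
$$N_0=\frac{I_g}{\mathsf c_g}\,,\qquad N_j=0\ \text{ for }0<j<g-1\,,\qquad N_{g-1}=\frac{(-1)^g}2J_g\,.$$
\end{lemma}

\pf Since $\lambda_g^2=0$, we have $\int\Y_g\lambda_g=I_g$. The value of $N_0$ then follows from \eqref{loop} and Lemma \ref{van}.

Let $\xi:\oM_{g-1,1}\to\oM_g$ attach a nodal elliptic tail. Over $U$, we have $\delta_0\delta_1=\frac12\xi_*(1)$. The cotangent line classes on $\oM_{0,3}$ vanish, so over $U$ we also have $\xi^*\delta_0=0$ and $\xi^*\delta_1=-\psi_1$. Finally, $\xi^*\Y_g=\lambda_{g-1}\lambda_{g-2}$. The remaining values follow from Lemma \ref{van}. \qed

\subsection{The power of a logarithmic divisor}

Let $\pi:X\to\oM_g$ be an iterated blow-up of boundary strata, and let $\T\in\CH^1(X)$ vanish over $\mathcal M_g^{\mathsf{ct}}$. For $g\geq3$, the class $\lambda_1$ and the boundary divisors form a basis of $\CH^1(\oM_g)$ by \cite{AC}. For $g=2$, the boundary divisors form a basis by \cite{Mu1}. Hence $\pi_*\T$ is a multiple of $\delta_0$, and $\T$ is a linear combination of boundary divisors of $X$.

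The divisors $\delta_0$ and $\delta_1$ define a smooth map $U\to[\mathbb A^2/\mathbb G_m^2]$. Over $U$, the blow-up $\pi$ is pulled back from a subdivision of the quadrant $\mathbb R^2_{\geq0}$. Let $x$ and $y$ be the coordinates corresponding to $\delta_0$ and $\delta_1$. Write the rays of the subdivision as
$$(1,t_0),\ (1,t_1),\ \ldots,\ (1,t_s),\ (0,1)\,,\qquad 0=t_0<t_1<\cdots<t_s\,.$$
Over $U$, the class $\T$ is given by a continuous function which is linear on each cone. Let
$$\phi_i=\alpha_ix+\beta_iy$$
be its value on the cone following the ray $(1,t_i)$. The coefficient of $\delta_1$ in $\pi_*\T$ is $\beta_s$, so $\beta_s=0$.

\begin{proposition}\label{power}
We have
$$\int_X\pi^*\Y_g\cdot\T^g=\frac{I_g}{\mathsf c_g}\,\alpha_0^g-\frac{(-1)^gJ_g}2\sum_{i=0}^{s-1}(t_{i+1}-t_i)\,\beta_i^g\,.$$
\end{proposition}

\pf By the toric localization formula \cite[Section 2.3]{Br}, $\pi_*(\T^g)|_U=f(\delta_0,\delta_1)$ for the homogeneous polynomial
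$$f(x,y)=xy\left(\sum_{i=0}^{s-1}\frac{(t_{i+1}-t_i)\,\phi_i^g}{(y-t_ix)(t_{i+1}x-y)}+\frac{\phi_s^g}{x\,(y-t_sx)}\right).$$
Setting $y=0$ shows that the coefficient of $x^g$ is $\alpha_0^g$. Next, expand in powers of $x$. Since $\beta_s=0$, the last summand contributes only in order $g\geq2$. So the coefficient of $y^g$ is 0, and the coefficient of $xy^{g-1}$ is
$$-\sum_{i=0}^{s-1}(t_{i+1}-t_i)\,\beta_i^g\,.$$
The result now follows from Lemmas \ref{van} and \ref{num}. \qed

\subsection{Proof of Theorem \ref{two}}

Equation \eqref{quest} implies
\begin{equation}\label{need}
\int_X\pi^*\Y_g\cdot\T^g=(-1)^g\,g!\,I_g\,.
\end{equation}

(i) Let $g$ be even. Then $B_{2g}<0$, so $\mathsf c_g<0$. By Proposition \ref{power}, the left side of \eqref{need} is at most 0. The right side is positive, a contradiction.

(ii) A curve in $U$ has at most one non-separating node. The blow-ups of $(\oM_g,\Delta_0)$ are therefore isomorphisms over $U$, and $\T|_U=\alpha_0\delta_0$ with $\alpha_0\in\mathbb Q$. By Lemmas \ref{van} and \ref{num}, equation \eqref{need} becomes
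$$(-2\alpha_0)^g=B_{2g}\,.$$
By the von Staudt--Clausen theorem, $B_{2g}$ has 3-adic valuation $-1$. Since $g\geq2$, it is not the $g^{th}$ power of a rational number. \qed

\section{$\lambda_g$ in the logarithmic tautological ring}\label{secP}

\subsection{Graphs with one vertex}

Let $\mathsf{PP}^\star$ be the ring of piecewise polynomials on the cone complex of $(\oM_{g,n},\Delta_0)$. By \cite[Theorems 14 and 15]{MPS}, there is a surjection of graded rings
$$\mathsf{PP}^\star\to\mathsf R^\star(\oM_{g,n},\Delta_0)\,,\qquad f\mapsto[f]\,.$$
For $r\leq g$, the graph with one vertex and $r$ loops determines a cone $\mathbb R_{\geq0}^r$ with monodromy group $S_r$. Let $f_r$ be the restriction of $f$ to this cone. Then $f\mapsto f_g$ is a graded ring homomorphism
$$\mathsf{PP}^\star\to\mathbb Q[x_1,\ldots,x_g]^{S_g}\,,$$
and $f_r=f_g(x_1,\ldots,x_r,0,\ldots,0)$.

A Chow class may be represented by many piecewise polynomials. We show that all representatives of $\lambda_g$ have the same $f_g$. Let
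$$\mathsf C(t)=1+\sum_{h\geq1}\mathsf c_h\,t^h\,.$$

\begin{proposition}\label{unique}
If $f\in\mathsf{PP}^g$ satisfies $[f]=\lambda_g$, then $f_g$ is the degree $g$ part of $\mathsf C(x_1)\cdots\mathsf C(x_g)$.
\end{proposition}

\pf Define classes $\Y_{h,1}\in\CH^{2h-2}(\oM_{h,1})$ by
$$\Y_{1,1}=1\,,\qquad\Y_{h,1}=\psi_1\cdot\Y_h\ \ \text{for }h\geq2\,.$$

We first check that $\Y_{h,1}$ annihilates all cycles supported on the locus of curves with at least two non-separating nodes. For $h=1$, the locus is empty. For $h\geq2$, it is covered by the gluing maps of the graphs with exactly two edges, both non-separating. If all vertices have genus at most $h-2$, then $\Y_h$ pulls back to 0 as in Lemma \ref{van}. Otherwise, the two edges join a vertex of genus $h-1$ to a trivalent vertex of genus 0 which carries the marking, and $\psi_1$ pulls back to 0.

The classes $\lambda_h$, $\delta_0$, and $\Y_h$ are pulled back from $\oM_h$ for $h\geq2$, and $\lambda_1=\delta_0/12$ on $\oM_{1,1}$. By Lemma \ref{num}, we obtain for all $h\geq1$
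\begin{equation}\label{ratio}
\int_{\oM_{h,1}}\Y_{h,1}\,\lambda_h=\mathsf c_h\int_{\oM_{h,1}}\Y_{h,1}\,\delta_0^h\neq0\,.
\end{equation}

Let $\mu=(\mu_1,\ldots,\mu_r)$ be a partition of $g$ with positive parts. Fix $r+n$ distinct points on $\mathbb P^1$. Attaching curves at the first $r$ points, and stabilizing if necessary, defines a map
$$\xi_\mu:\prod_{i=1}^r\oM_{\mu_i,1}\to\oM_{g,n}\,.$$
Let $V$ be the open set of the domain where each of the $r$ curves has at most one non-separating node. Over $V$, the branches of $\Delta_0$ pull back to the $r$ nonsingular transverse divisors $\delta_0^{(1)},\ldots,\delta_0^{(r)}$. After the separating edges are contracted, every dual graph which occurs has a single vertex. Hence
$$\xi_\mu^*[f]\,\big|_V=f_r\big(\delta_0^{(1)},\ldots,\delta_0^{(r)}\big)\,.$$

The class $\prod_i\Y_{\mu_i,1}$ annihilates all cycles supported on the complement of $V$. For dimension reasons, only one monomial of $f_r$ contributes to the integral against it:
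$$\int\xi_\mu^*[f]\cdot\prod_{i=1}^r\Y_{\mu_i,1}=\mathrm{Coeff}_{x_1^{\mu_1}\cdots x_r^{\mu_r}}(f_r)\cdot\prod_{i=1}^r\int\Y_{\mu_i,1}\,\delta_0^{\mu_i}\,.$$
On the other hand, $\xi_\mu^*\lambda_g=\prod_i\lambda_{\mu_i}$. By \eqref{ratio}, the coefficient equals $\prod_i\mathsf c_{\mu_i}$. As $\mu$ varies, these coefficients determine the symmetric polynomial $f_g$. \qed

\subsection{Proof of Theorem \ref{three}}

Suppose $\lambda_g$ is a polynomial in elements of $\mathsf R^\star(\oM_{g,n},\Delta_0)$ of degree less than $g$. We lift these elements to $\mathsf{PP}^\star$ and obtain $f\in\mathsf{PP}^g$ with $[f]=\lambda_g$, for which $f_g$ is a polynomial in symmetric polynomials of degree less than $g$.

The ring $\mathbb Q[x_1,\ldots,x_g]^{S_g}$ is freely generated by the power sums $p_1,\ldots,p_g$. So the coefficient of $p_g$ in $f_g$ must vanish. Write
$$\log\mathsf C(t)=\sum_{k\geq1}\mathsf d_k\,t^k\,,\qquad\text{so that}\qquad\prod_{i=1}^g\mathsf C(x_i)=\exp\Big(\sum_{k\geq1}\mathsf d_k\,p_k\Big)\,.$$
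By Proposition \ref{unique}, the coefficient of $p_g$ in $f_g$ is $\mathsf d_g$. We will show $\mathsf d_g\neq0$.

By Newton's identities, $g\,\mathsf d_g$ is an integral linear combination of the monomials $\mathsf c_{\mu_1}\cdots\mathsf c_{\mu_r}$ with $\sum_i\mu_i=g$. The coefficient of $\mathsf c_1^g$ is $(-1)^{g-1}$. By the von Staudt--Clausen theorem, the 3-adic valuations are
$$v_3(\mathsf c_1)=-1\,,\qquad v_3(\mathsf c_h)=-1-v_3(h!)>-h\ \ \text{for }h\geq2\,.$$
The monomial $\mathsf c_1^g$ therefore has strictly smaller valuation than every other term, and $v_3(g\,\mathsf d_g)=-g$. Hence $\mathsf d_g\neq0$, a contradiction. \qed

\end{document}
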